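\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The sine-Gordon kink without modulation]{Asymptotic stability of the sine-Gordon kink on a B\"acklund manifold, without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The static kink of the sine-Gordon equation is orbitally stable in the energy space, but wobbling kinks prevent it from being asymptotically stable. Alejo, Mu\~noz and Palacios recovered asymptotic stability on a manifold of infinite codimension, made of B\"acklund transforms of small odd data. Their theorem involves a shift, and gives convergence only along a sequence of times if this shift is unbounded.

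\smallskip

We give a short, self-contained proof of a stronger statement: every solution starting on this manifold converges, locally in the energy norm, to the \emph{unshifted} kink. The manifold is given by a closed formula, and a classical conservation law of the B\"acklund system replaces modulation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

This note is about real-valued solutions of the sine-Gordon (SG) equation
\begin{equation}\label{sg}
\phi_{tt}-\phi_{xx}+\sin\phi=0,\qquad (t,x)\in\R^2,
\end{equation}
whose energy and momentum are
\[
E[\phi]=\int_\R\Big(\frac12\phi_t^2+\frac12\phi_x^2+1-\cos\phi\Big)dx,
\qquad
P[\phi]=\frac12\int_\R\phi_t\phi_x\,dx .
\]
The vacua $0$ and $2\pi$ are joined by a static solution, the \emph{kink}
\[
Q(x):=4\arctan e^x .
\]

Henry, Perez and Wreszinski \cite{HPW} proved that $(Q,0)$ is stable, up to translations, under $H^1\times L^2$ perturbations. These perturbations need not decay, even locally: Segur's time-periodic \emph{wobbling kinks} \cite{Segur} come arbitrarily close to $Q$, see \cite[Remark 1.3]{KMM}. Asymptotic stability therefore requires a restriction on the data. Alejo, Mu\~noz and Palacios \cite[Theorems 1.1 and 6.1]{AMP} found such a restriction within the energy space. We prove their theorem in the following stronger form.

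\begin{thm}\label{T1}
For each small $\eta>0$ there is a smooth manifold, of infinite dimension and codimension, of zero-momentum data
\[
(Q+u_0,s_0),\qquad u_0\text{ odd},\quad s_0\text{ even},\quad \|(u_0,s_0)\|_{H^1\times L^2}<\eta,
\]
whose solutions converge to $(Q,0)$ in $(H^1\times L^2)(I)$ as $t\to\pm\infty$, for every bounded interval $I$.
\end{thm}

The manifold is the one of \cite{AMP}. Theorem \ref{T2} below gives its formula and the detailed statement.

\subsection{Earlier work}
The B\"acklund transformation (BT) pairs solutions near $Q$ with solutions near zero. Hoffman and Wayne \cite{HW} used it for the orbital stability of the kink, and Mu\~noz and Palacios \cite{MP} for that of 2-solitons. Kowalczyk, Martel and Mu\~noz \cite{KMM2} showed that small odd solutions decay locally. The idea of choosing data whose B\"acklund partner is odd, in order to transfer this decay to the kink, is due to \cite{AMP}, and we keep it.

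The difficulty in the transfer is that every translate of $Q$ is a BT of zero, so the decay of the partner does not locate the kink. In \cite[Sections 8--11]{AMP} a shift $\rho(t)$ is introduced by modulation, the partner is lifted at each time by the Implicit Function Theorem, $\rho'$ is estimated in weighted norms, and bounded and unbounded shifts are treated separately. The unbounded case is not excluded there. We know of no other proof of that theorem.

For perturbations in weighted spaces, asymptotic stability was proved by Chen, Liu and Lu \cite{CLL} through inverse scattering, by L\"uhrmann and Schlag \cite{LS} (for odd perturbations) and Chen and L\"uhrmann \cite{CL} through dispersive estimates, and by Koch and Yu \cite{KY} through the BT. Bounds on the center of the kink are obtained in \cite{CLL,KY}. All these results assume spatial decay which the data in Theorem \ref{T1} need not have.

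\subsection{Idea of the proof}
If $\phi$ is a BT of $y$, then
\begin{equation}\label{center}
\lim_{R\to\infty}\int_{-R}^R\cos\frac\phi2\,\cos\frac y2\,dx
\end{equation}
does not depend on time. The underlying local law is classical: it is the one from which the BT generates the conservation laws of SG, see \cite{SCM,WSK}. Our observation is that it \emph{locates the kink}, with no weight on the data. Indeed, \eqref{center} equals $2\rho$ for $\phi=Q(\cdot-\rho)$ and $y=0$, whereas for our data it vanishes by parity.

To use this, let $2a$ be the even part of $\phi-Q$. When $y$ is odd, the even part of the first B\"acklund equation integrates exactly:
\[
\phi(t,x)=Q\Big(\int_0^x\cos\frac{y}{2}\,\cos a\Big)+2a(t,x).
\]
The odd part is a scalar ODE for $a$, with source $y_t$, and the vanishing of \eqref{center} fixes its constant of integration. This gives a pointwise bound for $a$ in terms of $y_t$ (Lemma \ref{key}). That bound replaces the modulation, the lifting, the estimates on the shift and the distinction of cases.

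\subsection*{Organization of this article}
Sections \ref{S2} and \ref{S3} collect the facts we need on odd solutions and on the BT. Section \ref{S4} states the full result. The manifold is constructed in Section \ref{S5}, the key bound is proved in Section \ref{S6}, and Section \ref{S7} concludes. Appendix \ref{App} contains a proof of the decay theorem of \cite{KMM2}, so that only the standard Cauchy theory for \eqref{sg} is taken for granted.

\section{The kink and odd solutions around zero}\label{S2}

The subscripts $o$ and $e$ denote subspaces of odd and even functions. We take $\|f\|_{H^1}^2=\int_\R(f^2+f_x^2)$, so that $\|f\|_{L^\infty}^2\le\frac12\|f\|_{H^1}^2$.

\subsection{The kink}
The function $Q-\pi$ is odd, and
\begin{equation}\label{Qid}
Q'=2\sin\frac Q2,\qquad \sin\frac Q2=\sech x,\qquad\cos\frac Q2=-\tanh x .
\end{equation}
By uniqueness for ODEs, for any continuous function $k$ on $\R$,
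\begin{equation}\label{ode}
f'=2k\sin\frac f2,\quad f(0)=\pi
\qquad\Longleftrightarrow\qquad
f(x)=Q\Big(\int_0^xk\Big).
\end{equation}

\subsection{The Cauchy problem}
Let $K=0$ or $K=Q$. For $\phi=K+u$, equation \eqref{sg} reads $u_{tt}-u_{xx}=\sin K-\sin(K+u)$, and the right-hand side is globally Lipschitz on $L^2$. Hence data in $H^1\times L^2$ give a unique global solution $(u,u_t)\in C(\R;H^1\times L^2)$, which depends continuously on the data and conserves $E$. For $K=0$, the flow also preserves oddness and $H^2\times H^1$ regularity. All solutions below are of this kind.

\subsection{Decay of odd solutions}
The following result is proved in Appendix \ref{App}.

\begin{prop}[Kowalczyk, Martel and Mu\~noz \cite{KMM2}]\label{vacuum}
Let $y_0\in H^1_o$ with $\ve:=\|y_0\|_{H^1}<1$, and let $y$ be the solution of \eqref{sg} with data $(y_0,0)$. Then, for all $t\in\R$,
\begin{equation}\label{ysmall}
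\|y(t)\|_{L^\infty}\le\ve,\qquad\|y(t)\|_{H^1}\le\sqrt2\,\ve,\qquad\|y_t(t)\|_{L^2}\le\ve,
\end{equation}
and for every bounded interval $I$,
\begin{equation}\label{ydecay}
\lim_{t\to\pm\infty}\|(y,y_t)(t)\|_{(H^1\times L^2)(I)}=0 .
\end{equation}
\end{prop}

\section{B\"acklund transformations}\label{S3}

We only need the BT with parameter equal to $1$.

\begin{defn}
A pair $(\phi,\phi_t)\in(Q,0)+H^1\times L^2$ is a BT of $(y,y_t)\in H^1\times L^2$ if
\begin{align}
\phi_x-y_t&=2\sin\frac\phi2\,\cos\frac y2,\label{b1}\\
\phi_t-y_x&=2\cos\frac\phi2\,\sin\frac y2.\label{b2}
\end{align}
\end{defn}

The facts in the next lemma are well known; for the integrated form of \eqref{mom}, see \cite[Lemma 2.4]{MP}. We prove them directly in the energy space.

\begin{lem}\label{BT}
Let $\phi$ and $y$ solve \eqref{sg}. If $(\phi,\phi_t)$ is a BT of $(y,y_t)$ at $t=0$, then it is so at all times, and
\begin{gather}
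\partial_t\Big(\cos\frac\phi2\cos\frac y2\Big)+\partial_x\Big(\sin\frac\phi2\sin\frac y2\Big)=0,\label{law}\\
\phi_t\phi_x-y_ty_x=4\,\partial_x\Big(\sin\frac\phi2\sin\frac y2\Big).\label{mom}
\end{gather}
\end{lem}

\begin{proof}
Put $p=\frac12(\phi+y)$ and $q=\frac12(\phi-y)$. These functions are in $H^1_{loc}(\R^2)$, so the chain rule applies to them, and
\[
p_{xx}-p_{tt}=\sin p\cos q,\qquad q_{xx}-q_{tt}=\cos p\sin q .
\]
The system \eqref{b1}--\eqref{b2} is equivalent to $F=G=0$, where
\[
F:=q_x+q_t-\sin p,\qquad G:=p_x-p_t-\sin q .
\]
Both $F$ and $G$ are in $C(\R;L^2)$ and vanish at $t=0$. In the sense of distributions,
\[
(\partial_t-\partial_x)F=G\cos p,\qquad(\partial_t+\partial_x)G=-F\cos q .
\]
By Duhamel's formula, $n:=\|F\|_{L^2}+\|G\|_{L^2}$ satisfies $n(t)\le|\int_0^tn|$, so $n\equiv0$.

Next, by \eqref{b1}--\eqref{b2},
\begin{align*}
4\,\partial_x\Big(\sin\frac\phi2\sin\frac y2\Big)&=(\phi_t-y_x)\phi_x+(\phi_x-y_t)y_x,\\
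-4\,\partial_t\Big(\cos\frac\phi2\cos\frac y2\Big)&=(\phi_x-y_t)\phi_t+(\phi_t-y_x)y_t .
\end{align*}
Both right-hand sides equal $\phi_t\phi_x-y_ty_x$.
\end{proof}

\section{The asymptotic stability manifold: Theorem \ref{T1} revisited}\label{S4}

For $y_0\in H^1_o$, define
\begin{equation}\label{data}
X_0(x):=\int_0^x\cos\frac{y_0}2,\qquad
\phi_0:=Q(X_0),\qquad
\phi_1:=y_0'-2\tanh(X_0)\sin\frac{y_0}2,
\end{equation}
and let
\[
\mathcal M_\eta:=\big\{(\phi_0,\phi_1)\ :\ y_0\in H^1_o,\ \|y_0\|_{H^1}<\eta\big\}.
\]

\begin{thm}\label{T2}
There are $\eta_0,C>0$ such that, for $0<\eta<\eta_0$, the following statements are true.
\begin{enumerate}
\item The set $\mathcal M_\eta-(Q,0)$ is a $C^\infty$ submanifold of $H^1_o\times L^2_e$, of infinite dimension and codimension, contained in the open ball of radius $2\eta$. The pair $(\phi_0,\phi_1)$ in \eqref{data} is the only BT of $(y_0,0)$ for which $\phi_0-Q$ is odd.
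\smallskip
\item Every solution $\phi$ of \eqref{sg} with data in $\mathcal M_\eta$ has $P[\phi]=0$ at all times.
\smallskip
\item Every such solution satisfies
\begin{equation}\label{stab}
\sup_{t\in\R}\|(\phi,\phi_t)(t)-(Q,0)\|_{H^1\times L^2}\le C\|y_0\|_{H^1}
\end{equation}
and, for every bounded interval $I$,
\begin{equation}\label{AS}
\lim_{t\to\pm\infty}\|(\phi,\phi_t)(t)-(Q,0)\|_{(H^1\times L^2)(I)}=0 .
\end{equation}
\end{enumerate}
\end{thm}

Theorem \ref{T1} follows by intersecting $\mathcal M_\eta$ with the open ball of radius $\eta$ around $(Q,0)$.

\begin{rem}[Comparison with \cite{AMP}]
The manifold $\mathcal M_{\eta,0}$ of \cite{AMP} consists of the BTs of the pairs $(y_0,0)$, with $y_0\in H^1_o$ and $\|y_0\|_{H^1}<\eta$, that the Implicit Function Theorem produces in $(Q,0)+H^1_o\times L^2_e$. By the uniqueness in (1), it equals $\mathcal M_\eta$.

Besides this description and the zero momentum, \cite[Theorem 6.1]{AMP} asserts the existence of a smooth $\rho$, with $|\rho'|\lesssim\eta^2$, for which one of two alternatives holds. In the first, $(\phi,\phi_t)-(Q(\cdot-\rho),0)$ tends locally to zero along a sequence of times on which $|\rho|\to\infty$. In the second, it tends locally to zero as $t\to\pm\infty$, and $\rho$ is bounded and converges. By \eqref{AS}, the second alternative always holds, with $\rho\equiv0$.
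\end{rem}

\begin{rem}[About the modulated shift]
The particular shift constructed in \cite{AMP} also tends to zero. Its convergence was conjectured there under additional conditions on the data. That shift keeps $\phi-Q(\cdot-\rho)$ bounded in $L^2$ and orthogonal to $Q'(\cdot-\rho)$. Since $\|Q-Q(\cdot-\rho)\|_{L^2}\to\infty$ as $|\rho|\to\infty$, \eqref{stab} shows that $\rho(t)$ is bounded. Then orthogonality, \eqref{stab} and \eqref{AS} give
\[
\int_\R\big(Q(x+\rho(t))-Q(x)\big)Q'(x)\,dx=-\int_\R\big(\phi(t,x)-Q(x)\big)Q'(x-\rho(t))\,dx\longrightarrow0 .
\]
The left-hand side is a strictly increasing function of $\rho(t)$ that vanishes at $0$. Hence $\rho(t)\to0$ as $t\to\pm\infty$.
\end{rem}

\section{Proof of Theorem \ref{T2}: the manifold of initial data}\label{S5}

\subsection{Proof of (1)}
Let $(\phi_0,\phi_1)$ be a BT of $(y_0,0)$ with $\phi_0-Q$ odd. Then $\phi_0(0)=\pi$, so \eqref{b1} and \eqref{ode} give $\phi_0=Q(X_0)$. Now \eqref{b2} and \eqref{Qid} give the formula for $\phi_1$. Conversely, \eqref{data} solves \eqref{b1}--\eqref{b2}. Since $X_0$ is odd, $\phi_0-Q$ is odd and $\phi_1$ is even.

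We check that $\Phi(y_0):=(\phi_0-Q,\phi_1)$ is a smooth map from $H^1_o$ to $H^1_o\times L^2_e$. As $H^1$ is a Banach algebra, $f\mapsto\sin f$ is smooth on $H^1$. Therefore
\[
h:=X_0-x=-2\int_0^x\sin^2\frac{y_0}4\ \in L^\infty
\]
depends smoothly on $y_0$, with zero differential at $y_0=0$. If $S$ is one of $Q$, $\sech$, $\tanh$, every derivative of $S$ of positive order is $O(e^{-|x|})$. By Taylor's formula, $h\mapsto S(x+h)-S(x)$ is then smooth from $L^\infty$ to $L^2\cap L^\infty$. It follows that $\phi_0-Q$, $\phi_1$ and
\[
(\phi_0-Q)'=2(\sech X_0-\sech x)-4\sech(X_0)\sin^2\frac{y_0}4
\]
are smooth $L^2$-valued functions of $y_0$, as required.

These formulas also give $\Phi(0)=0$ and $D\Phi(0)f=(0,f'-f\tanh x)$. This differential is an isometry, because
\[
\int_\R(f'-f\tanh x)^2=\int_\R\big(f'^2+(\tanh^2x+\sech^2x)f^2\big)=\|f\|_{H^1}^2 .
\]
Its range is thus closed, and the orthogonal complement $N$ of the range contains $H^1_o\times\{0\}$. By the Inverse Function Theorem, $(y_0,\nu)\mapsto\Phi(y_0)+\nu$ is a smooth diffeomorphism between neighborhoods of zero in $H^1_o\times N$ and in $H^1_o\times L^2_e$. So, for $\eta_0$ small, $\Phi$ embeds the ball $\|y_0\|_{H^1}<\eta$ as a submanifold of codimension $\dim N=\infty$, and $\|\Phi(y_0)\|_{H^1\times L^2}\le2\|y_0\|_{H^1}$ on this ball. \qed

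\subsection{Proof of (2)}
From now on, $\eta_0\le\frac16$ and $\ve:=\|y_0\|_{H^1}<\eta_0$. Let $y$ and $\phi$ be the solutions with data $(y_0,0)$ and \eqref{data}. Proposition \ref{vacuum} and Lemma \ref{BT} apply to them.

Integrate \eqref{mom} in $x$. Since $y_ty_x$ is odd and $y(t,x)\to0$ as $|x|\to\infty$, we get $P[\phi]=0$. \qed

\section{Estimates on the even part}\label{S6}

Write
\[
\phi=\pi+2a+2b,\qquad a\text{ even in }x,\quad b\text{ odd in }x,
\]
and set $c:=\cos\frac y2$, which is even in $x$. Since $2a$ is the even part of $\phi-Q$, we have $a\in C(\R;H^1)$ and $a(0,\cdot)=0$.

Equation \eqref{b1} reads $a_x+b_x=\frac12y_t+c\cos(a+b)$. Its even and odd parts are
\begin{equation}\label{ab}
b_x=c\cos a\cos b,\qquad a_x=\tfrac12y_t-c\sin a\sin b .
\end{equation}
By the first equation, \eqref{ode} applies to $f=\pi+2b$ with $k=c\cos a$. Hence
\begin{equation}\label{rep}
\phi=Q(X)+2a,\qquad X(t,x):=\int_0^x(c\cos a)(t,r)\,dr,
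\end{equation}
and \eqref{Qid} gives $\cos b=\sech X$ and $\sin b=\tanh X$. The second equation in \eqref{ab} then yields
\begin{equation}\label{z}
z_x=\tfrac12\,y_t\cos a\cosh X,\qquad\text{where }z:=\sin a\cosh X .
\end{equation}

Next, integrate \eqref{law} over $[-R,R]$ and between the times $0$ and $t$. The density $c\cos\frac\phi2$ is odd at time $0$. The boundary terms at $x=\pm R$ tend to zero as $R\to\infty$ by dominated convergence, since $y$ vanishes at spatial infinity at each time. Finally, the even part of $\cos\frac\phi2=-\sin(a+b)$ is $-\sin a\cos b=-z\sech^2X$. We obtain
\begin{equation}\label{mean}
\lim_{R\to\infty}\int_0^Rz\,c\sech^2X\,dx=0\qquad\text{for all }t\in\R .
\end{equation}

We now know the derivative of $z$ and a weighted mean of $z$. This is enough to bound it.

\begin{lem}\label{key}
For all $t\in\R$, one has $\|a(t)\|_{L^\infty}\le4\ve$, $\frac12\le X_x\le1$, and
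\begin{equation}\label{pointwise}
|a(t,x)|\le4\int_0^\infty e^{-|x-r|/2}\,|y_t(t,r)|\,dr,\qquad x\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Fix a time at which $\|a\|_{L^\infty}\le\frac\pi4$. Both $c$ and $\cos a$ are at least $1/\sqrt2$, so $\frac12\le X_x\le c\le1$. In particular,
\[
(\tanh X)_x\le c\sech^2X\le2(\tanh X)_x .
\]
Thus $W(r):=\int_r^\infty c\sech^2X\,dx$ satisfies
\[
W(0)\ge1,\qquad 0\le W\le2(1-\tanh X)=2e^{-X}\sech X ,
\]
and \eqref{z} gives $|Wz_x|\le e^{-X}|y_t|\in L^1(0,\infty)$. Insert $z(x)=z(0)+\int_0^xz_x$ in \eqref{mean}. By Fubini's theorem, $z(0)W(0)=-\int_0^\infty Wz_x$, so that
\[
|z(0)|\le\int_0^\infty e^{-X}|y_t|\,dr .
\]
Using \eqref{z} again, and $\frac12e^X\le\cosh X\le e^X$ for $X\ge0$, we find for $x\ge0$
\begin{align*}
|\sin a(x)|=\frac{|z(x)|}{\cosh X(x)}
&\le2e^{-X(x)}\Big(\int_0^\infty e^{-X}|y_t|\,dr+\frac12\int_0^xe^{X}|y_t|\,dr\Big)\\
&\le3\int_0^\infty e^{-|X(x)-X(r)|}\,|y_t(r)|\,dr .
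\end{align*}
Since $|a|\le\frac43|\sin a|$ and $X_x\ge\frac12$, this is \eqref{pointwise}. By \eqref{ysmall} and parity, $\|y_t\|_{L^2(0,\infty)}\le\ve/\sqrt2$, and the Cauchy--Schwarz inequality gives $\|a\|_{L^\infty}\le4\ve$.

We have shown that $\|a(t)\|_{L^\infty}\le\frac\pi4$ implies $\|a(t)\|_{L^\infty}\le4\ve<\frac23<\frac\pi4$. This norm is continuous in $t$ and vanishes at $t=0$, so the assumption holds at all times.
\end{proof}

\section{End of proof of Theorem \ref{T2}}\label{S7}

It remains to prove (3). Let $u:=\phi-Q$.

\medskip

\textbf{Step 1. Pointwise bounds.} For $x\ge0$ we have $\frac x2\le X\le x$ and
\[
x-X=\int_0^x\Big(1-\cos\frac y2\cos a\Big)\le\frac12\int_0^x(y^2+a^2).
\]
Since $0<Q'\le2\sech\frac x2$ on $[\frac x2,x]$, formula \eqref{rep} and parity give
\begin{equation}\label{u}
|u(t,x)|\le2|a(t,x)|+\sech\Big(\frac x2\Big)\int_0^{|x|}(y^2+a^2)(t,r)\,dr,\qquad x\in\R .
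\end{equation}
Subtracting $Q'=2\sin\frac Q2$ from \eqref{b1}, and using \eqref{b2}, we also have almost everywhere
\begin{equation}\label{du}
|u_x|\le|y_t|+|y|+|u|,\qquad|\phi_t|\le|y_x|+|y| .
\end{equation}

\medskip

\textbf{Step 2. Stability.} By \eqref{pointwise} and Young's inequality, $\|a(t)\|_{L^2}\le16\ve$. Together with \eqref{ysmall}, \eqref{u} and \eqref{du}, this proves \eqref{stab}.

\medskip

\textbf{Step 3. Convergence.} Let $0<L<R$. Splitting the integral in \eqref{pointwise} at $r=R$, we get
\[
\|a(t)\|_{L^\infty(-L,L)}\le4\sqrt2\,\|y_t(t)\|_{L^2(0,R)}+4\ve\,e^{-(R-L)/2}.
\]
Let $t\to\pm\infty$, using \eqref{ydecay}, and then $R\to\infty$. We find that $a(t)\to0$ uniformly on $[-L,L]$. By \eqref{u} and \eqref{ydecay}, the same is true of $u(t)$. Then \eqref{du} and \eqref{ydecay} show that $u_x(t)$ and $\phi_t(t)$ tend to zero in $L^2(-L,L)$. This proves \eqref{AS}. \qed

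\appendix

\section{Proof of Proposition \ref{vacuum}}\label{App}

This is the virial argument of \cite{KMM2}, including its treatment of the quartic term. We run it on the half-line with an exponential weight (compare \cite{KMM3}). The quadratic form is then an exact square, and no spectral information is needed.

\medskip

\textbf{Step 1. Uniform bounds.} Conservation of energy gives $\|y_t\|_{L^2}^2\le2E[y]\le\ve^2$. As long as $|y|\le1$, we have $1-\cos y\ge y^2/4$. Hence $\|y\|_{H^1}^2\le4E[y]\le2\ve^2$ and $\|y\|_{L^\infty}\le\ve<1$. By continuity, \eqref{ysmall} holds for all $t$.

\medskip

\textbf{Step 2. Virial identities.} From here on, integrals are over $x\in(0,\infty)$. Recall that $y(t,0)=0$. By \eqref{ysmall}, the following functions of time are bounded:
\begin{gather*}
\mathcal I:=\int\Big((1-e^{-x})y_x+\frac12e^{-x}y\Big)y_t,\qquad
\mathcal J:=\int e^{-2x}yy_t,\\
\mathcal H:=\int e^{-2x}\Big(\frac12y_t^2+\frac12y_x^2+1-\cos y\Big).
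\end{gather*}
Equation \eqref{sg} and integration by parts give
\begin{align*}
\mathcal I'&=-\int e^{-x}\Big(y_x^2-\frac14y^2\Big)+\int e^{-x}\Big(1-\cos y-\frac12y\sin y\Big),\\
\mathcal J'&=\int e^{-2x}\big(y_t^2-y_x^2+2y^2-y\sin y\big)\ \ge\ \int e^{-2x}(y_t^2-y_x^2),\\
\mathcal H'&=2\int e^{-2x}y_ty_x .
\end{align*}
These identities are first computed for $y_0\in H^2_o$. Their time-integrated forms extend to $y_0\in H^1_o$ by continuous dependence.

\medskip

\textbf{Step 3. Coercivity.} Put $g:=y_x-\frac12y$ and $\mathcal D:=\int e^{-x}g^2$. The identity $\int e^{-x}y^{k-1}y_x=\frac1k\int e^{-x}y^k$, for $k=2$ and $k=4$, gives
\[
\mathcal D=\int e^{-x}\Big(y_x^2-\frac14y^2\Big),\qquad\int e^{-x}y^4=-4\int e^{-x}y^3g .
\]
By the Cauchy--Schwarz inequality and $|y|\le1$, the second formula implies $\int e^{-x}y^4\le16\mathcal D$. Since $1-\cos y-\frac12y\sin y\le y^4/24$, we get $\mathcal I'\le-\frac13\mathcal D$. Therefore $\mathcal D\in L^1(\R)$.

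\medskip

\textbf{Step 4. Decay.} From $(e^{-x/2}y)_x=e^{-x/2}g$ and $y(t,0)=0$ we obtain $e^{-x}y^2\le x\mathcal D$. Hence $\int e^{-2x}y^2\le\mathcal D$. Since $y_x^2\le2g^2+\frac12y^2$, we also have $\int e^{-2x}y_x^2\le\frac52\mathcal D$. It follows that
\[
0\le\mathcal H\le\frac12\mathcal J'+\int e^{-2x}\Big(y_x^2+\frac12y^2\Big)\le\frac12\mathcal J'+3\mathcal D ,
\]
so $\mathcal H\in L^1(\R)$. As $|\mathcal H'|\le2\mathcal H$, we have $\mathcal H'\in L^1(\R)$ as well. Thus $\mathcal H(t)\to0$ as $t\to\pm\infty$. By oddness and $1-\cos y\ge y^2/4$, this proves \eqref{ydecay}. \qed

\end{document}
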